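\documentclass[11pt, a4paper]{article}
\usepackage[hmargin=2.5cm, vmargin=2cm, includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{i}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\supp}{supp}
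\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A uniform bound on the nilpotency degree of all nilpotent subalgebras of symmetrizable Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be the Kac-Moody algebra of a symmetrizable generalized Cartan matrix of rank $r$. We prove that every
nilpotent subalgebra of $\g$ has nilpotency degree at most $2^{r+2}$. A bound depending on $\g$ was obtained by
Caprace for derived algebras of intersections of Borel subalgebras of opposite signs, and by Marquis for
subalgebras graded by the root lattice. Here no hypothesis is made on the subalgebra.
\end{abstract}

\section{Introduction}

Let $A$ be a symmetrizable generalized Cartan matrix and let $r$ be its rank as a matrix. Let $\g = \h \oplus
\bigoplus_{\alpha \in \Delta} \g_\alpha$ be the associated complex Kac-Moody algebra, with Weyl group $W$ and
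Kac-Moody group $G$. For $w \in W$, write $\g_w$ for the sum of the root spaces $\g_\alpha$ with $\alpha > 0$ and
$w\alpha < 0$. Answering a question of Billig and Pianzola \cite{BP95}, Caprace \cite{Cap07} proved that the
nilpotency degree of $\g_w$ is bounded independently of $w$. Our main result says that the special form of
$\g_w$ is not needed:

\begin{thm}\label{thm:main}
Every nilpotent subalgebra of $\g$ has nilpotency degree at most $2^{r+2}$.
\end{thm}

The subalgebra need not be graded or finite-dimensional, and its elements need not act locally finitely on $\g$.
It follows that every locally nilpotent subalgebra of $\g$ is nilpotent, that every nilpotent subalgebra lies in
a maximal one, and that every subalgebra has a largest nilpotent ideal. All this holds over any field of
characteristic~$0$, since finitely generated such fields embed in $\C$.

For the subalgebras $\g_w$, optimal bounds in finite type, in most affine types and in some indefinite types were
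found in \cite{KMS04}. Caprace's theorem was extended to closed sets of real roots in \cite{CM18}. The closest
earlier result is that of Marquis \cite[Corollary~G]{Mar21}: for symmetrizable $A$, the nilpotent subalgebras
which are \emph{graded} by the root lattice have degree bounded by a constant depending on $A$. One cannot reduce
to this case by passing to the associated graded subalgebra, whose degree may be smaller. Our proof does not use
these results. One of its two parts is the following structure theorem.

\begin{thm}\label{thm:derived}
If $\s$ is a finite-dimensional nilpotent subalgebra of $\g$, then $[\s, \s]$ is $G$-conjugate to a subalgebra of
$\h \oplus \g_w$ for some $w \in W$.
\end{thm}

A bound on the degree of $[\s, \s]$ gives no bound on that of $\s$. The other part of the proof
(Proposition~\ref{prop:pairs}) therefore controls the action of arbitrary elements of $\g$ on abelian subalgebras
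of $\g_w$. It rests on a substitute for the Jacobson-Morozov theorem (Lemma~\ref{lem:normal}). That theorem
itself, whose Kac-Moody version is studied in \cite{Jer21}, already fails for the element $(1+t) \otimes e$ of
affine $\mathfrak{sl}_2$. Both parts adapt ideas from the theory of instability of Kempf \cite{Kem78}, Kirwan
\cite{Kir84} and Ness \cite{Nes84} to an indefinite invariant form. For subalgebras acting locally finitely on
$\g$, conjugacy theorems of the kind of Theorem~\ref{thm:derived} go back to Peterson and Kac \cite{PK83}.

In Sect.~\ref{sect:examples} we show that a nilpotent subalgebra can have larger degree than every $\g_w$, so that
the best constant in Theorem~\ref{thm:main} is not the one in Caprace's theorem. Two points are left open. First,
we do not know the best bound in terms of $r$; type $B_r$ shows that it is at least $2r-1$. Second, as in
\cite{Mar21} but unlike in \cite{Cap07}, our arguments require $A$ to be symmetrizable.

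\section{Nilpotent pairs}

\subsection{Definitions}

Our general reference is \cite{Ka90}. Let $\alpha_i$ ($i \in I$) be the simple roots, $Q$ the root lattice, and
$\n_\pm \subset \fb_\pm$ the usual subalgebras. We fix an invariant form $(\cdot, \cdot)$ with $(\alpha_i,
\alpha_i) \in \Q_{>0}$ and use it to identify the real form $\h_\R$ with its dual. The group $G$ acts on
integrable modules, whose weights we always take in $\h_\R$. It is generated by $T = \exp \h$ and the root groups
$U_\alpha = \exp \g_\alpha$, with $\alpha$ real. Its standard $BN$-pairs are denoted by $(B_\pm, N)$.

Let $\lambda \in \h_\R$. The eigenvalues of $\lambda$ on a module are called \textbf{$\lambda$-degrees}, and we
write $\g(\lambda = a)$, $\g(\lambda \geq a)$, etc.\ for the corresponding sums of eigenspaces. The
\textbf{leading term} $\ini_\lambda(y)$ of a nonzero vector $y$ is its nonzero component of lowest
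$\lambda$-degree. If $xy = 0$, then $\ini_\lambda(x) \ini_\lambda(y) = 0$. The set of weights occurring in $y$ is
denoted by $\supp y$, and $\cone S$ is the set of non-negative linear combinations of $S$.

Let $\ft$ be a subspace of $\h_\R$. A vector or a subspace is \textbf{$\ft$-homogeneous} if it lies in a single
weight space of $\ft$. We let $G^\ft$ be the group generated by the $U_\alpha$ with $\alpha \perp \ft$, and
$G^\ft(\lambda)$ the subgroup generated by those which moreover satisfy $(\alpha, \lambda) \geq 0$.

An element of $\g$ is \textbf{strongly nilpotent} if it belongs to $G\n_+ \cap G\n_-$; this applies to all
elements of $\g_w$. A pair $(\fa, V)$ of subspaces of $\g$ is a \textbf{nilpotent pair} if:
\begin{description}
\item[(NP1)] $V$ is abelian and consists of strongly nilpotent elements.
\item[(NP2)] $[\fa, V] \subset V$ and $(\ad \fa)^\ell V = 0$ for some $\ell \geq 0$.
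\end{description}
The least such $\ell$ is the \textbf{length} of the pair.

\begin{prop}\label{prop:pairs}
Every nilpotent pair has length at most $2^{r+1} - 1$.
\end{prop}

We prove this in Sect.~\ref{sect:proof}, after two subsections of preparation.

\subsection{On leading terms and the Tits cone}

Choose $\rho \in \h_\R$ with $(\rho, \alpha_i^\vee) = 1$ for all $i$, and let $v_0$ be a lowest weight vector of
the simple module of lowest weight $-\rho$. No nonzero $x \in \g_\alpha$ with $\alpha > 0$ kills $v_0$, because
$[x, \g_{-\alpha}] = \C\alpha$ and $(\rho, \alpha) \neq 0$.

Suppose that $u \in G$ is written as a product of elements of groups $U_\alpha$ with $(\alpha, \lambda) \geq 0$.
Let $u_\lambda$ be obtained by deleting the factors with $(\alpha, \lambda) > 0$. Then
\begin{equation}\label{eq:in}
\ini_\lambda(uy) = u_\lambda \ini_\lambda(y).
\end{equation}

\begin{lem}\label{lem:Bruhat}
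Let $Y$ be one of $\n_+$, $\n_-$, $\C v_0$. Let $0 \neq y \in GY$ and $\lambda \in \h_\R$.
\begin{itemize}
\item[(i)] We have $\ini_\lambda(y) \in GY$. Thus leading terms of strongly nilpotent elements are strongly
nilpotent.
\item[(ii)] If $y$ is $\ft$-homogeneous, then $gy \in NY$ for some $g \in G^\ft(\lambda)$.
\end{itemize}
\end{lem}
\begin{proof}
A sequence spanning $\h_\R$ defines a lexicographic order $\succ$ on $Q$. Let $U_\succ$ be generated by the
$U_\alpha$ with $\alpha \succ 0$, and let $B = B_\pm$. Then $G = U_\succ N B$; we recall the argument
(see \cite{BD94}). Put $G_i = \la U_{\alpha_i}, U_{-\alpha_i} \ra$. We have $BG_i = G_iB$, and $G_i \subset
U_{\varepsilon\alpha_i} N B$ for both signs $\varepsilon$. Given $n \in N$, choose $\varepsilon$ with
$\varepsilon\, n\alpha_i \succ 0$. This gives $U_\succ n B G_i \subset U_\succ N B$, and the decomposition follows.

Hence $y = uy'$ with $u \in U_\succ$ and $y' \in NY$, and all leading terms of $y'$ lie in $NY$. For (i), start
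the sequence with $\lambda$ and use \eqref{eq:in}. For (ii), start it with a basis of $\ft$ followed by $\lambda$,
and apply \eqref{eq:in} to the elements of this basis in turn.
\end{proof}

Let $C = \{p \in \h_\R \mid (\alpha_i, p) \geq 0 \text{ for all } i\}$ and let $X$ be the interior of the Tits cone
$WC$. It is convex, and $p \in C$ lies in $X$ if and only if $\{i \mid (\alpha_i, p) = 0\}$ is of finite type
\cite[Proposition~3.12]{Ka90}. Let $p \in X$. Then $(\beta, p) > 0$ for every positive imaginary root $\beta$, and
for each $a$ only finitely many positive roots satisfy $(\beta, p) \leq a$. The algebra $\fl_p = \g(p = 0)$ is
reductive. Its root system $\Delta_p$ is finite and spans a positive definite subspace, and there are finitely many
such systems up to the action of $W$.

We write $p \leq q$ if $q - p \in \cone\{\alpha_i \mid i \in I\}$, and we put
$$\psi(p) = \sup_{w \in W} (\rho, wp).$$
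For $p \in C$ we have $wp \leq p$ for all $w$, so that $\psi(p) = (\rho, p)$.

\begin{lem}\label{lem:cone}
Let $p_0 \in C \cap X$ and $p \in X$.
\begin{itemize}
\item[(i)] The closed convex $W$-invariant set $\mathscr O(p_0) = \{q \mid wq \leq p_0 \text{ for all } w \in W\}$
is contained in $X$. It contains every $q \in C$ with $q \leq p_0$.
\item[(ii)] If $0 \neq \sigma \in \cone\{\beta \in \Delta \mid (\beta, p) \geq 0\}$, then $\psi(p + \sigma) >
\psi(p)$.
\end{itemize}
\end{lem}
\begin{proof}
(i). The second assertion is clear. Let $q \in C$ with $q \leq p_0$. If $q \notin X$, then $q$ is orthogonal to a
subdiagram of infinite type, hence to a positive imaginary root $\beta \in -C$. This is absurd, since $(\beta, q)
\geq (\beta, p_0) > 0$. For arbitrary $q \in \mathscr O(p_0)$, the function $(\rho, \cdot)$ attains its maximum on
the closure of $Wq$. It does so at a point of $C \cap \mathscr O(p_0) \subset X$. As $X$ is open, $q \in X$.

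\smallskip (ii). We may assume $p \in C$. Let $J = \{i \mid (\alpha_i, p) = 0\}$ and choose $w \in W_J$ with
$(w\sigma, \alpha_j) \geq 0$ for $j \in J$. Write $w\sigma = \sigma_J + \sum_{i \notin J} n_i \alpha_i$ with
$\sigma_J$ in the span of $\Delta_p$. Then $n_i \geq 0$, so $(\sigma_J, \alpha_j) \geq 0$ for $j \in J$, whence
$\sigma_J \geq 0$. Thus $\psi(p + \sigma) \geq (\rho, p + w\sigma) > \psi(p)$.
\end{proof}

For $p \in X$, a \textbf{$p$-triple} is an $\mathfrak{sl}_2$-triple $(e, h, f)$ in $\fl_p$ with $h \in \h$. It
acts locally finitely on integrable modules. The element $h$ lies in the real span of $\Delta_p$, and $(h, h)$
takes only finitely many values as $p$ and the triple vary. The next fact is well known.

\begin{lem}\label{lem:triple}
For every $p$-triple $(e, h, f)$, we have $h \in \cone \supp e$.
\end{lem}
\begin{proof}
We may work in a simple factor $\fl$ of $\fl_p$, where the form is a positive multiple of the Killing form. By
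duality for cones, it suffices to show that $(a, h) \geq 0$ whenever $a \in \h_\R \cap \fl$ and $e \in \fl(a \geq
0)$. Each $\fl(a \geq k)$ is stable under $e$ and $h$, so $h$ has non-negative trace on it. Its trace on $\fl$ is
zero. Summation by parts gives $\tr(\ad a \ad h) \geq 0$.
\end{proof}

\subsection{A normal form for strongly nilpotent elements}

We call $o \in \h_\R$ \textbf{rational} if $(\alpha_i, o) \in \Q$ for all $i$. The normal form is found by following
the leading term of an element along a ray $o + sh$. The next lemma describes what happens when this leading term
changes.

\begin{lem}\label{lem:step}
Let $o \in X$ be rational, let $(e, h, f)$ be an $o$-triple, let $s \in \Q_{>0}$ and let $\ft$ be a subspace
containing $\lambda = o + sh$. Let $y \in e + \g(o > 0)$ be $\ft$-homogeneous and strongly nilpotent. Then one of
the following holds:
\begin{itemize}
\item[(a)] There are $g \in G^\ft$, $o' \in X$ and an $o'$-triple $(e', h', f')$ such that $\lambda = o' + sh'$,
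$\ini_{h'}(gy) = e'$ and $(h', h') > (h, h)$.
\item[(b)] We have $uy = e$, where $u \in G^\ft$ is a product of exponentials of elements of $\g(o > 0) \cap
\g(\lambda = 0)$.
\end{itemize}
\end{lem}
\begin{proof}
Put $H = G^\ft(o)$, and $S_g = \supp(gy)$ for $g \in H$. Each $\beta \in S_g$ satisfies $(\beta, \lambda) = 2s$ and
$(\beta, o) \geq 0$. By \eqref{eq:in} we have $\ini_o(gy) = g_o e$, and $g_o$ fixes $o$ and $h$. So
Lemma~\ref{lem:triple} gives
\begin{equation}\label{eq:cone}
\lambda - o = sh \in \cone S_g \qquad (g \in H).
\end{equation}
Say that $(g, p) \in H \times X$ is \textbf{balanced} if $(\beta, p) \leq 0$ for all $\beta \in S_g$ and $\lambda -
p \in \cone(S_g \cap \Delta_p)$.

\begin{claim}\label{cl:exists}
Let $g \in H$, and suppose that some $q \in X$ satisfies $(\beta, q) \leq 0$ for all $\beta \in S_g$. Then $(g, p)$
is balanced for some $p$.
\end{claim}

The set $S_g$ consists of real roots, since it is non-negative on $o$ and non-positive on $q$. Moving $q$ slightly
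in the direction $-\lambda$, we see that $S_g \subset w\Delta_-$ for some $w$. Let $\mathscr O$ be the set of
Lemma~\ref{lem:cone}(i) attached to the point of $Wo \cap C$. Consider the families $(c_\beta)_{\beta \in S_g}$ of
non-negative numbers such that $p = \lambda - \sum c_\beta \beta$ lies in $\mathscr O$. They form a set which is
nonempty by \eqref{eq:cone}, and compact because $S_g \subset w\Delta_-$. Choose one which minimizes the lower
semicontinuous function $\psi(p)$.

Let $\beta \in S_g$ with $(\beta, p) \neq 0$. Moving $p$ slightly towards $r_\beta p$ keeps it in $\mathscr O$, and
decreases $\psi$ by Lemma~\ref{lem:cone}(ii) applied at the new point. This move increases $c_\beta$ if $(\beta, p)
> 0$ and decreases it otherwise. Hence $(\beta, p) < 0$ and $c_\beta = 0$, which proves the claim.

\begin{claim}\label{cl:max}
There is a balanced pair $(g, p)$ for which $\psi(p)$ is maximal. For such a pair, $(ug, p)$ is balanced whenever
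$u \in H$ fixes $p$.
\end{claim}

Balanced pairs exist by Lemma~\ref{lem:Bruhat}(ii) and Claim~\ref{cl:exists}. Let $(g, p)$ be one, and let $\kappa$
be a non-negative combination of roots which are non-positive on $p$. Lemma~\ref{lem:cone}(ii) with $\sigma =
(\lambda - p) - \kappa$ shows that
\begin{equation}\label{eq:psi}
\psi(\lambda - \kappa) > \psi(p) \quad \text{unless} \quad \lambda - \kappa = p.
\end{equation}
In particular $\psi(p) \leq \psi(o)$, by \eqref{eq:cone}. Next, $\lambda - p$ is the only vector in the span of $S_g
\cap \Delta_p$ whose product with each of these roots is $2s$. It therefore lies in one of finitely many $W$-orbits
in $\Q \otimes Q$. As $\lambda$ is rational, there is an integer $m$ such that $Wp \subset \lambda + \frac1m Q$ for
all balanced pairs. So the numbers $\psi(p)$ lie in a coset of a discrete subgroup of $\R$, and a maximal pair
exists. If $u \in H$ fixes $p$, then $S_{ug}$ is non-positive on $p$, and Claim~\ref{cl:exists} provides a balanced
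pair $(ug, p')$. By \eqref{eq:psi} and maximality, $p' = p$. The claim follows.

\medskip
Fix a maximal pair $(g, p)$ and put $\kappa = \lambda - p$. Since $(\beta, \kappa) \geq 2s$ on $S_g$, we have $\kappa
\neq 0$, so the component $y_0$ of $gy$ in $\fl_p$ is nonzero. It is $\ft$-homogeneous of positive
$\lambda$-degree, hence nilpotent. By the graded Jacobson-Morozov theorem, it belongs to an
$\mathfrak{sl}_2$-triple of $\fl_p$ whose semisimple element commutes with $\ft$. That element has the form $k h_1$,
where $h_1 \in \h_\R$ and $k$ lies in the reductive group $M$ generated by $T$ and the $U_\alpha$ with $\alpha \in
\Delta_p \cap \ft^\perp$. By the Bruhat decomposition of $M$, we may write $k = u^{-1} n b$ with $u \in M \cap H$, $n
\in M \cap N$ and $b$ a product of elements of root groups $U_\alpha \subset M$ with $(\alpha, h_1) \geq 0$. Put $h'
= nh_1$. By \eqref{eq:in}, the element $e' = \ini_{h'}(uy_0)$ belongs to a $p$-triple $(e', h', f')$. In view of
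Claim~\ref{cl:max}, we may replace $g$ by $ug$ and assume $u = 1$.

For $\beta \in \supp y_0$ we have $(\beta, sh' - \kappa) \geq 0$, with equality on $\supp e'$. Since $\kappa \in
\cone \supp y_0$ and $h' \in \cone \supp e'$, we get $(\kappa, sh' - \kappa) \geq 0 = (h', sh' - \kappa)$. So $sh' -
\kappa$ has non-positive square. It lies in the span of $\Delta_p$, hence vanishes. Thus $\lambda = p + sh'$ and
$\ini_{h'}(gy) = y_0 = e'$.

Every $\beta \in S_g$ now satisfies $(\beta, h) \leq 2 \leq (\beta, h')$, and $h, h' \in \cone S_g$. Hence
$$(h, h' - h) \geq 0 \qquad \text{and} \qquad (h', h' - h) \geq 0.$$
If one of these inequalities is strict, then (a) holds with $o' = p$. Otherwise $h' - h$ is isotropic, and $h'$ is
a combination of roots $\beta \in \supp e'$ with $(\beta, h) = 2$. These lie in $\Delta_o$, so $h' = h$. Then $gy =
\ini_o(gy) = g_o e$, and (b) holds with $u = g_o^{-1} g$.
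\end{proof}

\begin{lem}\label{lem:normal}
Let $z \neq 0$ be $\ft$-homogeneous and strongly nilpotent. There are $g \in G^\ft$, a rational point $o \in X$ and
an $o$-triple $(e, h, f)$ such that $\ini_o(\ini_h(gz)) = e$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:Bruhat}(ii) we may assume $z \in w_1\n_+$ with $w_1 \in W$. Applying it again with $\lambda =
w_1\rho$, we may assume $z \in w_1\n_+ \cap w_2\n_-$. Then $z$ kills a weight vector $v \in Nv_0$.

A \textbf{state} consists of $g \in G^\ft$, a rational point $o \in X$, an $o$-triple $(e, h, f)$ and an irrational
number $s > 0$, such that $\ini_{o + sh}(gz) = e$. States exist. Indeed, follow a generic segment with rational
endpoints from the interior of $w_1C$ to that of $w_2C$, up to the first point $o$ which is orthogonal to a root
$\gamma \in \supp z$. This root is real and unique, and we may take $g = 1$, $h = \gamma^\vee$ and $s$ small.

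In any state, an element of $Q$ orthogonal to $o + sh$ is orthogonal to $o$ and to $h$. So $\ini_{o + sh}(gv)$ is an
eigenvector of $h$. It is killed by $e$, hence its $h$-degree $a$ is a non-negative integer. Choose a state with
$(h, h)$ maximal and, subject to this, with $a$ minimal. Multiplying $g$ on the left by an element of $G^\ft(o +
sh)$ gives a state with the same $o, h, s, a$, by \eqref{eq:in}. By Lemma~\ref{lem:Bruhat}(ii) we may thus assume
that $gv \in Nv_0$. We replace $z, v$ by $gz, gv$, and let $-w\rho$ be the weight of $v$.

If $\ini_{o + th}(z) = e$ for all $t \geq s$, we are done. Otherwise let $t > s$ be the least value for which this
fails, and put $\lambda = o + th$. Then $t$ is rational, and $y = \ini_\lambda(z)$ is a strongly nilpotent element
of $e + \g(o > 0)$ different from $e$. Apply Lemma~\ref{lem:step} to $y$ and $\ft + \R\lambda$, and let $s'$ be an
irrational number slightly larger than $t$. In case (a) we would obtain a state with parameter $s'$ and a larger
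value of $(h, h)$. So we are in case (b), and $\ini_{o + s'h}(uz) = e$.

The vector $uv - v$ has the same $\lambda$-degree as $v$, and its $h$-degrees are smaller than $a$. By minimality of
$a$, we get $uv = v$. By the Campbell-Hausdorff formula, $u$ acts as the exponential of a series whose terms have
$\lambda$-degree $0$ and positive $o$-degrees tending to infinity. This series is nonzero since $y \neq e$, and its
term of lowest $o$-degree kills $v$. Hence there is a root $\eta \in w\Delta_-$ with $(\eta, o) > 0$ and $(\eta, o +
th) = 0$.

Only finitely many $\eta \in w\Delta_-$ satisfy $(\eta, o) > 0$. So $t$ belongs to a finite set which depends only
on $o$, $h$ and $w$. We may now repeat the argument with $uz$ and $s' > t$ in place of $z$ and $s$, the data $o, e,
h, v$ being unchanged. The process therefore stops.
\end{proof}

\begin{lem}\label{lem:centralizer}
Let $(e, h, f)$ be an $o$-triple and $z \in \g$. Put $z_2 = \ini_h(z)$ and suppose $\ini_o(z_2) = e$.
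\begin{itemize}
\item[(i)] If $(\ad z)^k x = 0$, then $x \in \g(h \geq 1 - k)$.
\item[(ii)] If $x \in \g(h = 0)$ commutes with $z_2$, then $z_2 \notin [x, \g]$.
\end{itemize}
\end{lem}
\begin{proof}
(i). The element $\ini_o(\ini_h(x))$ is killed by $(\ad e)^k$, which is injective on $\g(h \leq -k)$.

\smallskip (ii). Let $\hat\g$ be the completion of $\g$ in which $o$-degrees may tend to $+\infty$. In each
$o$-degree, $\ad e$ maps $\g(h = 0)$ onto $\g(h = 2)$. Hence a convergent product of exponentials of elements of
$\g(h = 0) \cap \g(o > 0)$ is an automorphism of $\hat\g$ taking $z_2$ to $e$. The image $x'$ of $x$ commutes with
$e$ and $h$, hence with $f$. The linear form $(f, \cdot)$ thus vanishes on $[x', \hat\g]$, whereas $(f, e) = (h,
h)/2 \neq 0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pairs}}\label{sect:proof}

Let $R$ be the radical of the form on $Q_\R = \R \otimes Q$. It has codimension $r$ and acts trivially on $\g$. The
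proposition is the case $\ft = 0$ of the following statement.

\begin{claim}
Let $\ft$ be a subspace of $Q_\R$ such that $\ft + R$ has codimension $k$. Let $(\fa, V)$ be a nilpotent pair such
that $[\ft, \fa] = 0$ and $V$ is $\ft$-homogeneous. Then its length $\ell$ is at most $2^{k+1} - 1$.
\end{claim}

We argue by induction on $k$ and may assume $\ell \geq 2$. Choose $x \in \fa$ and $v \in (\ad \fa)^{\ell - 2}V$
with $z = [x, v] \neq 0$. Then $z$ commutes with $\fa$ and with $V$. After conjugating by an element of $G^\ft$,
Lemma~\ref{lem:normal} allows us to assume that $z$ is as in Lemma~\ref{lem:centralizer}. By part (i) of that lemma,
$\fa$ and $V$ lie in $\g(h \geq 0)$.

Let $\fa_0$ be the projection of $\fa$ to $\g(h = 0)$. For $j = 0, 1$, let $V_j$ be the projection of $V \cap \g(h
\geq j)$ to $\g(h = j)$. By Lemma~\ref{lem:Bruhat}(i), each $(\fa_0, V_j)$ is a nilpotent pair, of length $\ell_j$
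say. We have $(\ad \fa)^{\ell_0 + \ell_1} V \subset \g(h \geq 2)$. If $v$ belonged to $\g(h \geq 2)$, then the
components of $h$-degree $2$ of the relations $[x, v] = z$ and $[x, z] = 0$ would contradict
Lemma~\ref{lem:centralizer}(ii). Therefore
$$\ell \leq \ell_0 + \ell_1 + 1.$$
In particular $V \not\subset \g(h = 2)$. As $V$ is $\ft$-homogeneous and contains $z$, this forces $h \notin \ft +
R$. So $k \geq 1$, and the induction hypothesis applies to $(\fa_0, V_j)$ and $\ft + \R h$. It gives $\ell \leq
2(2^k - 1) + 1$. \qed

\section{Derived algebras of nilpotent subalgebras}

\subsection{On the moment map}

Let $x \mapsto x^*$ be the antilinear anti-automorphism of $\g$ which fixes $\h_\R$ and exchanges the Chevalley
generators $e_i$ and $f_i$. Put $\la x, y \ra = (x, y^*)$. For this Hermitian form, distinct weight spaces are
orthogonal, and
$$(a, [x, y^*]) = \la [a, x], y \ra = \la x, [a^*, y] \ra.$$
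The form is positive definite on $\n_- \oplus \n_+$ by \cite[Theorem~11.7]{Ka90}.

For $p \in X$, let $L_p$ be the group generated by $T$ and the $U_\alpha$ with $\alpha \in \Delta_p$. The proof of
the next lemma follows the analysis of the norm of the moment map in \cite{Kir84, Nes84}. We give it in full
because this norm is now indefinite.

\begin{lem}\label{lem:moment}
Let $p \in C \cap X$, $d > 0$ and $0 \neq e \in \g(p = -d)$. After replacing $e$ by an $L_p$-conjugate, there is a
convex combination $\mu$ of negative roots such that:
\begin{itemize}
\item[(i)] $p + \varepsilon\mu \in C \cap X$ for small $\varepsilon > 0$, and $\mu = [e_0, e_0^*]$ for some $e_0$ in
the closure of $L_p e$.
\item[(ii)] $e \in \g(\mu \geq (\mu, \mu))$.
\item[(iii)] Every element of $\g(-1 \leq p \leq 0)$ which commutes with $e$ lies in $\C e + \g(\mu \geq 0)$.
\end{itemize}
\end{lem}
\begin{proof}
Put $E = \g(p = -d)$, a finite-dimensional Hilbert space. For $0 \neq v \in E$, let
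$$m(v) = [v, v^*] / \|v\|^2 \in \fl_p, \qquad F(v) = (m(v), m(v)).$$
The closure $\Omega$ of $L_p e$ in $E \setminus \{0\}$ is stable under $\C^*$. So $F$ attains its minimum $c$ on
$\Omega$ at a unit vector $e_0$. Conjugating by the compact form of $[L_p, L_p]$, we may assume that $\mu = m(e_0)$
lies in $\h_\R$ and is dominant for $\Delta_p$. Then $\mu$ is the average of the roots in $\supp e_0$, weighted by
the squared norms of the corresponding components. Thus (i) holds, and $c = (\mu, \mu) = \la [\mu, e_0], e_0 \ra$.

For $y \in E$, put $m'(y) = [y, e_0^*] + [e_0, y^*]$. If $\mathrm{Re} \la y, e_0 \ra = 0$, this is the derivative of
$m$ at $e_0$ in the direction $y$. For $a = a^* \in \fl_p$ we have
\begin{equation}\label{eq:dm}
(a, m'(y)) = 2\, \mathrm{Re} \la [a, e_0], y \ra.
\end{equation}
Hence the derivative of $F$ along the curve $\exp(t(\ad\mu - c)) e_0$ at $t = 0$ is $4 \| [\mu, e_0] - c e_0 \|^2$.
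It follows that $e_0 \in E(\mu = c)$.

\begin{claim}\label{cl:kernel}
Every element of $\g(\mu < 0)$ which commutes with $e_0$ is a multiple of $e_0$.
\end{claim}

Let $\fq$ be the real space of those $a = a^* \in \fl_p$ which commute with $\mu$. The invariant form is
non-degenerate on $\fq$, and $e_0 \in [\fq, e_0]$. For $a \in \fq$, the vector $v = \exp(t \ad a) e_0$ lies in
$E(\mu = c)$. So $(\mu, m(v)) = c$ and
$$(m(v) - \mu, m(v) - \mu) = F(v) - c \geq 0.$$
Thus $(m'(y), m'(y)) \geq 0$ for all $y \in [\fq, e_0]$ with $\mathrm{Re} \la y, e_0 \ra = 0$. By \eqref{eq:dm}, $m'$
vanishes on the real orthogonal complement of $[\fq, e_0]$ in $E(\mu = c)$. The inequality therefore holds for all
$y \in E(\mu = c)$ orthogonal to $e_0$. Adding the inequalities for $y$ and $iy$, we obtain for such $y$
\begin{equation}\label{eq:pos}
\la [e_0^*, y], [e_0^*, y] \ra \geq 0.
\end{equation}
This also holds if $y$ lies in any other joint eigenspace of $p$ and $\mu$, since then $[e_0^*, y] \in \n_- \oplus
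\n_+$.

Now let $y$ be an element of a joint eigenspace of $\mu$-degree $c' < 0$, which commutes with $e_0$ and is
orthogonal to it. The left side of \eqref{eq:pos} equals $\la [\mu, y], y \ra = c' \|y\|^2$. So $y = 0$, which proves
the claim.

\begin{claim}\label{cl:limit}
The vector $e_0$ is a limit of elements of $L_p e \cap E(\mu \geq c)$.
\end{claim}

Let $Y$ be the orthogonal complement of $[\fl_p(\mu < 0), e_0]$ in $E(\mu < c)$. For $y \in Y$, the element $[y,
e_0^*]$ of $\fl_p(\mu < 0)$ is orthogonal to $\fl_p(\mu < 0)$, hence zero. Therefore
$$F(e_0 + y) = c + 2 \la [\mu, y] - cy, y \ra + O(\|y\|^4).$$
So there is $\varepsilon > 0$ such that $e_0 + y \notin \Omega$ for all $y \in Y$ of norm $\varepsilon$.

The map $(a, v) \mapsto \exp(\ad a) v$ from $\fl_p(\mu < 0) \times (E(\mu \geq c) \oplus Y)$ to $E$ is a submersion
at $(0, e_0)$. Hence $e_0$ is the limit of a sequence $v_k \in L_p e \cap (E(\mu \geq c) \oplus Y)$. Suppose that
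infinitely many $v_k$ have a nonzero component in $Y$. Applying $\exp(-t_k(\ad\mu - c))$ with suitable $t_k \geq 0$,
we can give this component the norm $\varepsilon$. A subsequence then converges to a point $e_0 + y \in \Omega$ with
$y \in Y$ and $\|y\| = \varepsilon$. This contradiction proves the claim.

\medskip
Replace $e$ by a conjugate in $E(\mu \geq c)$ close to $e_0$, so that (ii) holds. The space $D = E + \g(-1 \leq p
\leq 0)$ is finite-dimensional. By Claim~\ref{cl:kernel} and semicontinuity of the rank, the elements of $D(\mu <
0)$ commuting with $\ini_\mu(e)$ are multiples of $\ini_\mu(e)$. Let $y \in D$ commute with $e$. Subtracting a
multiple of $e$, we may assume that $y = 0$ or that $\ini_\mu(y)$ is not a multiple of $\ini_\mu(e)$. Then $y \in
\g(\mu \geq 0)$, which gives (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:derived}}

It suffices to conjugate $[\s, \s]$ into $\fb_+$. Indeed, the same then holds for $\fb_-$ by symmetry, and we
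conclude with the Birkhoff decomposition $G = B_+ N B_-$.

We argue by induction on $|I|$. The assertion depends only on the image of $\s$ modulo the center of $\g$. So we may
assume that $A$ is indecomposable, and not of finite type since that case is classical. If a conjugate of $\s$ lies
in a proper standard parabolic subalgebra, we apply the induction hypothesis to its image in the Levi factor, taken
modulo its center. We assume from now on that this does not happen.

Let $\fj \subset [\s, \s]$ be maximal among the ideals of $\s$ which are contained in $[\s, \s]$ and can be
conjugated into $\fb_+$. Suppose $\fj \neq [\s, \s]$. Since $\s$ is nilpotent, there is $z \in [\s, \s] \setminus
\fj$ with $[\s, z] \subset \fj$.

A \textbf{position} is a pair $(g, p) \in G \times (C \cap X)$ with $g\fj \subset \g(p \geq 0)$. Its \textbf{depth}
is the number $d$ such that $\ini_p(gz)$ has $p$-degree $-d$. A solvable subalgebra of $\g(p \geq 0)$ is
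$L_p$-conjugate into $\fb_+$, so the maximality of $\fj$ implies that every position has positive depth. A position
is \textbf{small} if $\C z$ has a vector space complement $\fv$ in $\s$ with $g\fv \subset \g(p \geq -1)$.

\begin{claim}\label{cl:closed}
If $p_k \to p$ in $C \cap X$ and $c_k \to c \geq 0$, then $\g(p_k \geq -c_k) \subset \g(p \geq -c)$ for large $k$.
\end{claim}

For large $k$ we have $p_k - p/2 \in C$ and $c_k \leq c + 1$. The negative roots occurring on the left then satisfy
$(\beta, p) \geq -2c - 2$. They belong to a fixed finite set, and the claim follows by continuity.

\begin{claim}\label{cl:move}
Let $(g, p)$ be a position of depth $d$. Modify $g$ by an element of $L_p$ so that $e = \ini_p(gz)$ and $\mu$ are as
in Lemma~\ref{lem:moment}. For small $\varepsilon > 0$, the pair $(g, p + \varepsilon\mu)$ is a position of depth at
most $d - \varepsilon(\mu, \mu)$. It is small if $(g, p)$ is.
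\end{claim}

We have $[g\s, gz] \subset \g(p \geq 0)$. So the components of $p$-degree $0$ of the elements of $g\fj$ commute with
$e$, and lie in $\g(\mu \geq 0)$ by Lemma~\ref{lem:moment}(iii). Hence we obtain a position, and
Lemma~\ref{lem:moment}(ii) bounds its depth. If $(g, p)$ is small, the components of $p$-degree $-1$ of the elements
of $g\fv$ also commute with $e$. They lie in $\g(\mu \geq 0)$ if $d \neq 1$. If $d = 1$, this becomes true after
subtracting suitable multiples of $z$ from the elements of a basis of $\fv$. The claim follows.

\medskip
\emph{Suppose that $A$ is of indefinite type.} There is a small position $(g_0, p_0)$, with $p_0$ a small positive
multiple of $\rho$. Consider all small positions $(g, p)$ with $p \leq p_0$. Since $z \in [\fv, \fv] + \fj$, they
satisfy $g\s \subset \g(p \geq -2)$. As $g\s$ lies in no proper standard parabolic subalgebra, it follows that
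$(\alpha_i, p) \leq 2$ for all $i$. There is a positive combination $\beta$ of simple roots with $(\beta, \alpha_i) <
0$ for all $i$ \cite[Theorem~4.3]{Ka90}. Since $(\beta, p)$ is bounded, so are the coefficients of $p_0 - p$. By
Lemma~\ref{lem:cone}(i), $p$ stays in a compact subset of $C \cap X$. By Claim~\ref{cl:closed}, one of these
positions minimizes $(\rho, p)$. This contradicts Claim~\ref{cl:move}, because $\mu$ is a convex combination of
negative roots.

\medskip
\emph{Suppose that $A$ is of affine type.} Let $\delta$ be the least positive imaginary root, and consider the
positions with $(\delta, p) = 1$. Modulo the central line $\R\delta$, the point $p$ varies in a compact set. By
Claim~\ref{cl:closed}, one of these positions has minimal depth $d$. For this position, Claim~\ref{cl:move} gives
$(\mu, \mu) \leq 0$. Hence $\mu \in \R\delta$.

By \cite[Theorems~7.4 and~8.3]{Ka90}, we have $\g/\C\delta = \mathscr L \rtimes \C\partial$, where $\partial = t
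\frac{d}{dt}$ and $\mathscr L \subset \mathfrak k \otimes \C[t, t^{-1}]$ is a possibly twisted loop algebra of a simple
Lie algebra $\mathfrak k$. For $y \in \mathscr L$ and $k \geq 1$, put $P_k(y) = \tr_{\mathfrak k} (\ad y(t))^k \in \C[t,
t^{-1}]$. We show that $P_k(gz)$ is constant. If the image of $g\s$ lies in $\mathscr L$, then $P_k(gz) = 0$ by Lie's
theorem. Otherwise this image contains an element $\partial + x$ with $x \in \mathscr L$. The derivation $\partial +
[\ad x, \cdot\,]$ of $\mathrm{End}(\mathfrak k) \otimes \C[t, t^{-1}]$ is nilpotent on $\ad gz$, hence on its powers.
Taking traces, we find that a power of $\partial$ kills $P_k(gz)$, which is therefore constant.

The trace of a product of weight vectors vanishes unless their weights add up to a multiple $j\delta$, and it is
then a multiple of $t^j$. So $P_k(e)$ is the term of degree $-kd < 0$ of $P_k(gz)$, and vanishes for all $k$. Hence
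$(\ad e)^{\dim \mathfrak k} = 0$ on $\mathscr L$. The same holds for the element $e_0$ of Lemma~\ref{lem:moment}(i). The
Hermitian form is positive definite on $\mathscr L$, and $\ad e_0$ commutes with its adjoint because $\mu$ is
central. A normal nilpotent operator is zero, and $\mathscr L$ has trivial center. So $e_0 = 0$, which contradicts
$\mu \neq 0$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\s$ be nilpotent of degree $c \geq 2$, with lower central series $\s = \s^1 \supset \dots \supset \s^c \neq 0$.
We may assume that $\s$ is finitely generated, hence finite-dimensional. By Theorem~\ref{thm:derived}, we may assume
$\s^2 \subset \h \oplus \g_w$. Put $j = \lfloor c/2 \rfloor + 1$, so that $\s^j$ is abelian and contained in $\s^2$.

We show that $\s^{j+1} \subset \g_w$. Let $a \in \s^j$ and $x \in \s$ with $b = [a, x] \neq 0$. In $\h \oplus \g_w$ we
have a Jordan decomposition $a = a_s + a_n$, where $a_s$ is conjugate into $\h$ and commutes with $a_n \in \g_w$.
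From $(\ad a)^2 x = 0$ we get $[a_s, x] = 0$. So $b = [a_n, x]$ and $(\ad a_n)^2 x = 0$. By Lemmas~\ref{lem:normal}
and~\ref{lem:centralizer}(i), some conjugate of $b$ lies in $[\g(h \geq 2), \g(h \geq -1)] \subset \g(h \geq 1)$.
Hence $b$ has no nonzero eigenvalue on any integrable module. Applying $b$ to highest weight vectors, we see that
all dominant integral weights vanish on its component in $\h$. Thus $b \in \g_w$.

It follows that $(\s, \s^{j+1})$ is a nilpotent pair. Its length is $c - j = \lceil c/2 \rceil - 1$, and
Proposition~\ref{prop:pairs} gives $c \leq 2^{r+2}$. \qed

\section{Two examples}\label{sect:examples}

\subsection{A subalgebra of larger degree than every $\g_w$}

Let
$$A = \begin{pmatrix} 2 & -1 & -2 & -1 \\ -1 & 2 & 0 & -1 \\ -2 & 0 & 2 & -2 \\ -1 & -1 & -2 & 2 \end{pmatrix},$$
and normalize real roots to have square $2$. Every $\g_w$ has degree at most $2$. Indeed, the roots of $\g_w$ form a
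closed set of real roots, so their mutual products are at least $-1$. If $\beta_1, \beta_2, \beta_3$ are among them
and if $\beta_1 + \beta_2$ and $\beta_1 + \beta_2 + \beta_3$ are roots, then their Gram matrix is of type $A_3$. The
corresponding finite reflection group fixes a point of $X$. This is impossible, since no principal $3 \times 3$
submatrix of $A$ is of finite type.

On the other hand, $\g$ has a nilpotent subalgebra of degree $3$. Consider the subalgebra $\mathfrak{sl}_3$ attached
to $\alpha_1, \alpha_2$, with matrix units $E_{ij}$. The generators $e_3$ and $e_4$ generate simple
$\mathfrak{sl}_3$-modules of dimensions $6$ and $8$. By the Serre presentation \cite[Theorem~9.11]{Ka90}, the bracket
embeds their tensor product in $\g$, and this product has a simple summand of dimension $3$. This summand or its
image under $*$ has a basis of root vectors $m_1, m_2, m_3$ with $[E_{ij}, m_k] = \delta_{jk} m_i$. Since $(E_{21},
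[m_1, m_2^*]) = \|m_2\|^2$, the bracket $[m_1, m_2^*]$ is a nonzero multiple of $E_{12}$. Put $x = E_{23} + m_2^*$.
Then $[m_1, x] \in \C^* E_{12}$ and $[E_{12}, x] = E_{13}$, and the other pairs among $x, m_1, E_{12}, E_{13}$
commute. These four elements span the required subalgebra.

\subsection{Subalgebras not controlled by subdiagrams of finite type}

Let $A$ be the symmetric matrix whose diagram is a tree with three arms of $k$ vertices attached to a central
vertex. Let $0$ be the end of one arm. For each subtree $J$ containing $0$, put $\gamma_J = \sum_{i \in J} \alpha_i$.
These are real roots with non-negative mutual products, so their root spaces span an abelian subalgebra $V$. It is
normalized by $x = \sum_{i \neq 0} f_i$.

Expand $(\ad x)^{3k}$ on $\g_{\gamma_I}$. The nonzero terms are those which remove one leaf at a time. They are all
equal, because they differ only by the order of commuting generators. Hence $\C x + V$ is nilpotent of degree $3k +
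1$. By contrast, the subdiagrams of finite type have Coxeter numbers at most $\max(2k + 4, 30)$, so the
corresponding subalgebras $\n_+$ have degree at most $\max(2k + 3, 29)$.

\begin{thebibliography}{KMS04}

\bibitem[BD94]{BD94}
Y.~Billig and M.~Dyer, \emph{Decompositions of Bruhat type for the Kac-Moody groups}, Nova J. Algebra Geom.
\textbf{3} (1994), 11--39.

\bibitem[BP95]{BP95}
Y.~Billig and A.~Pianzola, \emph{Root strings with two consecutive real roots}, Tohoku Math. J. (2) \textbf{47}
(1995), 391--403.

\bibitem[Cap07]{Cap07}
P.-E.~Caprace, \emph{A uniform bound on the nilpotency degree of certain subalgebras of Kac-Moody algebras},
J. Algebra \textbf{317} (2007), 867--876.

\bibitem[CM18]{CM18}
P.-E.~Caprace and T.~Marquis, \emph{Closed sets of real roots in Kac-Moody root systems}, arXiv:1810.05114.

\bibitem[Jer21]{Jer21}
S.~Jeralds, \emph{Toward a Jacobson-Morozov theorem for Kac-Moody Lie algebras}, arXiv:2108.01120.

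\bibitem[Kac90]{Ka90}
V.~Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Kem78]{Kem78}
G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[KMS04]{KMS04}
Y.~Kim, K.~C.~Misra and E.~Stitzinger, \emph{On the nilpotency of certain subalgebras of Kac-Moody Lie algebras},
J. Lie Theory \textbf{14} (2004), 11--23.

\bibitem[Kir84]{Kir84}
F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem[Mar21]{Mar21}
T.~Marquis, \emph{On the structure of Kac-Moody algebras}, Canad. J. Math. \textbf{73} (2021); arXiv:1810.05562.

\bibitem[Nes84]{Nes84}
L.~Ness, \emph{A stratification of the null cone via the moment map}, Amer. J. Math. \textbf{106} (1984),
1281--1329.

\bibitem[PK83]{PK83}
D.~Peterson and V.~Kac, \emph{Infinite flag varieties and conjugacy theorems}, Proc. Nat. Acad. Sci. U.S.A.
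\textbf{80} (1983), 1778--1782.

\end{thebibliography}
\end{document}
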